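# A short proof of the classification of graded Hecke algebras for complex reflection groups

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ram and Shepler determined all graded Hecke algebras, in the sense of Drinfeld, for complex reflection groups. We give a shorter proof which needs no machine computation and no tables of parabolic subgroups. The new ingredient is a trace test for a reflection group to be real. It reduces the problem for nonreal groups to rank at most four, where the answer can be read off by hand. An irreducible group of rank at least two has a nontrivial graded Hecke algebra exactly when it is real, or has rank at most three and center of order at most two.

## 0. Introduction

Lusztig's graded Hecke algebra [Lu] is built from a real reflection group and a choice of simple reflections. Drinfeld [Dr] gave a construction which makes sense for every finite group $G\subseteq GL(V)$: the commutator of two vectors is declared to be an element of the group algebra $\mathbb CG$. Ram and Shepler [RS] found all the algebras which this construction produces when $G$ is a complex reflection group, and showed that Lusztig's algebras are among them.

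Their classification has two stages. The first attaches one parameter to each conjugacy class of a certain kind, which we call *admissible*. The second finds these classes. For the groups $G(r,p,n)$, it works out normal forms for conjugacy and the structure of centralizers, and then examines five families of elements. For $G_4$, $G_{12}$ and $G_{24}$ it uses class data computed in GAP. For $G_{24}$ and $G_{33}$ it uses the tables of Orlik and Terao, followed for $G_{33}$ by a matrix calculation. Shepler and Witherspoon [SW1] later obtained the parameter space from Hochschild cohomology and treated $G(r,p,n)$, $n\ge4$, starting from the same five families. We know of no other proof of the whole classification.

The proof given here differs from these as follows.

1. A case-free argument shows that if a nonreal irreducible group of rank at least four has an admissible element, then so does one of rank exactly four. Nothing needs to be known about $G_{33}$.
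2. For $G(r,p,n)$ with $r\ge 3$, one diagonal matrix forces an admissible element to move every coordinate. Only the centralizer of an $n$-cycle is then needed.
3. The groups $G_4$, $G_{12}$ and $G_{24}$ are handled by looking at the tetrahedron, the octahedron and $GL_3(\mathbb F_2)$.

We still use the list of real reflection groups, and the Shephard–Todd list in ranks two, three and four. The facts quoted about reflection groups are collected in Lemma 2.1. No result of [RS] is assumed, and arguments adapted from that paper are credited where they occur. The classification is Theorem 1.3 together with Theorem 2.3. Section 3, which is not needed for it, gives a brief proof of the comparison with Lusztig's algebras.

## 1. Graded Hecke algebras

This section reduces the classification to a question about centralizers. The result is [RS, Theorem 1.9], which goes back to [Dr]; see [EG] for symplectic groups. The use of the diamond lemma is standard (see [SW2]), and exterior forms play a similar role in [SW1].

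Let $V$ be a complex vector space with basis $u_1,\dots,u_n$, and let $G\subseteq GL(V)$ be finite. Fix a $G$-invariant positive definite Hermitian form $\langle\ ,\ \rangle$, linear in the first variable. For $g\in G$, write $V^g$ for its fixed space, $Z_G(g)$ for its centralizer, and
$$U_g=(V^g)^\perp=(g-1)V.$$
Let $\{t_g\}$ be the standard basis of $\mathbb CG$. Given skew forms $a_g\in\bigwedge^2V^*$, put $\kappa(x,y)=\sum_g a_g(x,y)t_g$. Let $A$ be the algebra generated by $V$ and $\mathbb CG$ subject to
$$t_hx=(hx)t_h,\qquad [x,y]=\kappa(x,y)\qquad (h\in G,\ x,y\in V).\tag{1.1}$$
One calls $A$ a *graded Hecke algebra* if the elements $u_1^{k_1}\cdots u_n^{k_n}t_g$ form a basis. It is *nontrivial* if some $a_g\neq0$.

**Lemma 1.2.** *The algebra $A$ is a graded Hecke algebra if and only if, for all $g,h\in G$,*

(a) *$a_{h^{-1}gh}(x,y)=a_g(hx,hy)$ for all $x,y\in V$, and*

(b) *$a_g\wedge\varphi=0$ for every $\varphi\in V^*$ which vanishes on $V^g$.*

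*Proof.* Take the letters $u_1<\dots<u_n$, followed by the $t_g$ with $g\ne1$, and read $t_1$ as the empty word. The rules
$$t_gt_h\to t_{gh},\qquad t_hu_i\to(hu_i)t_h,\qquad u_ju_i\to u_iu_j+\kappa(u_j,u_i)\quad(j>i)$$
decrease the order given by length and then lexicographically. By the diamond lemma [Be, Theorem 1.2], the irreducible words $u_1^{k_1}\cdots u_n^{k_n}t_g$ form a basis exactly when the two reductions of each overlap agree.

They always agree for $t_ft_gt_h$ and $t_gt_hu_i$. For $t_hxy=t_hu_ju_i$ they differ by $\kappa(hx,hy)t_h-t_h\kappa(x,y)$, which gives (a). For $xyz=u_ku_ju_i$ with $k>j>i$ they differ by
$$\sum_{\rm cyclic}[\kappa(x,y),z]=\sum_g\Big(\sum_{\rm cyclic}a_g(x,y)(gz-z)\Big)t_g .$$
Applying $\psi\in V^*$ to the inner sum gives $(a_g\wedge\varphi)(x,y,z)$ with $\varphi=\psi\circ(g-1)$. These $\varphi$ are exactly the linear forms vanishing on $V^g$, which gives (b). ∎

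Call $g\in G$ *admissible* if $\dim U_g=2$ and every element of $Z_G(g)$ has determinant $1$ on $U_g$. Let $d(G)$ be the number of admissible conjugacy classes.

**Theorem 1.3.** *The families $\{a_g\}$ which define graded Hecke algebras are exactly the following. The form $a_1$ is any $G$-invariant skew form. For one $g$ in each admissible class, $a_g$ is any element of the line $\bigwedge^2(V/V^g)^*$, and Lemma 1.2a prescribes the forms on the rest of that class. All other $a_g$ are zero. These families form a vector space of dimension $d(G)+\dim(\bigwedge^2V)^G$.*

*Proof.* A family satisfying Lemma 1.2a amounts to a choice of a $Z_G(g)$-invariant form $a_g$ for one $g$ in each class. It suffices to test Lemma 1.2b on these representatives, and for $g=1$ there is nothing to test.

Let $g\ne1$ and $c=\dim U_g$. Choose an eigenbasis $\varphi_1,\dots,\varphi_n$ of $V^*$ for $g$ whose first $c$ members vanish on $V^g$. The other members are fixed by $g$. Lemma 1.2b says that every monomial $\varphi_i\wedge\varphi_j$ occurring in $a_g$ contains all of $\varphi_1,\dots,\varphi_c$.

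If $c\ge3$, this forces $a_g=0$. If $c=1$, then $g$ multiplies all such monomials by the same scalar, different from $1$, so invariance forces $a_g=0$. If $c=2$, the condition says that $a_g\in\mathbb C\,\varphi_1\wedge\varphi_2$. Pullback by $h\in Z_G(g)$ multiplies this line by $\det(h|_{U_g})$, so $a_g$ can be nonzero exactly when $g$ is admissible. ∎

## 2. The classification

From now on $G$ is a *reflection group*: it is generated by elements whose fixed space is a hyperplane. A *root* is a unit vector orthogonal to the fixed hyperplane of a reflection in $G$. A reflection preserves a subspace $W$ exactly when its root lies in $W$ or in $W^\perp$. The group is *real* if it preserves a real subspace $V_{\mathbb R}$ with $V=V_{\mathbb R}\oplus iV_{\mathbb R}$. For a subspace $W$, put
$$P_W=\{h\in G\mid h\text{ fixes }W^\perp\text{ pointwise}\}.$$
This group acts faithfully on $W$.

We quote the following standard results. For (c) and (d) see also [GM, Table 1], recalling that the order of the center is the greatest common divisor of the degrees.

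**Lemma 2.1.**

(a) [St, Theorem 1.5] *Each $P_W$ is generated by reflections.*

(b) [Hu, §1.12 and Chapter 2] *If $G$ is real, the pointwise stabilizer of a subspace of $V_{\mathbb R}$ is conjugate to a subgroup generated by simple reflections. The irreducible real groups have Coxeter graphs $A_n$, $B_n$, $D_n$, $E_6$, $E_7$, $E_8$, $F_4$, $H_3$, $H_4$, $I_2(m)$.*

(c) [ST] *A nonreal irreducible group of rank $2$, $3$ or $4$ is either exceptional or a group $G(r,p,n)$ with $r\ge3$ and $(p,n)\ne(r,2)$. The exceptional ones with center of order at most two are $G_4$ and $G_{12}$, of rank $2$, and $G_{24}$, of rank $3$.*

(d) [ST] *The groups $G_4$, $G_{12}$, $G_{24}$ have center $\{\pm1\}$ and are generated by reflections of order $3$, $2$, $2$, respectively. Their quotients by the center are the tetrahedral group, the octahedral group and $GL_3(\mathbb F_2)$.*

By a *rotation* we mean an element of $G$ with eigenvalues $\zeta,\bar\zeta,1,\dots,1$, where $\zeta\notin\mathbb R$. Parts (a)–(c) of the next lemma adapt the arguments of [RS, Lemma 2.2 and Corollary 1.11].

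**Lemma 2.2.** *Let $g\in G$ and $U=U_g$.*

(a) *A skew form is $G$-invariant exactly when its kernel contains $(V^G)^\perp$.*

(b) *If $g$ is admissible, then $g$ is a rotation and $P_U$ is irreducible on $U$.*

(c) *If $g$ is admissible and $h\in G$ acts on $U$ as a scalar $c$, then $c=\pm1$.*

(d) *A rotation $g$ with $Z_G(g)\subseteq\langle g,-1\rangle$ is admissible.*

*Proof.* (a) Let $a$ be invariant, and let $s$ be a reflection with root $\alpha$ and $s\alpha=\varepsilon\alpha$. Since $sx-x\in\mathbb C\alpha$, we have $a(\alpha,x)=a(s\alpha,sx)=\varepsilon a(\alpha,x)$. So the kernel contains the roots, which span $(V^G)^\perp$. The converse holds because $G$ acts trivially on $V/(V^G)^\perp$.

(b) Since $g\in P_U$, Lemma 2.1a provides a reflection in $P_U$. Its determinant on $U$ is not $1$, so it does not commute with $g$. Hence $P_U$ is nonabelian, and so irreducible on the plane $U$, and $g$ is not scalar on $U$. As $\det(g|_U)=1$, the element $g$ is a rotation.

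(c) The element $h$ preserves $U^\perp=V^g$, so it commutes with $g$. Thus $c^2=1$.

(d) Both $g$ and $-1$ have determinant $1$ on $U$. ∎

Write $G=G^{(1)}\times\dots\times G^{(k)}$ and $V=V^G\oplus V_1\oplus\dots\oplus V_k$, with $G^{(i)}$ irreducible on $V_i$. If $g$ is admissible, then $U_g$ contains a root, and so meets some $V_i$ nontrivially. Lemma 2.2b gives $U_g\subseteq V_i$, and hence $g\in G^{(i)}$. The other factors act trivially on $V_i$, so admissibility in $G^{(i)}$ and in $G$ are the same. The parameter space therefore has dimension
$$\binom{\dim V^G}{2}+\sum_i d(G^{(i)}).$$
Factors of rank one contribute nothing. It remains to prove the following theorem, whose tables are those of [RS].

**Theorem 2.3.** *Let $G$ be an irreducible reflection group of rank $n\ge2$. Then $a_1=0$ in every graded Hecke algebra for $G$. The admissible classes, each of which gives one free parameter, are exactly those in Tables 1, 2 and 3. In particular, $G$ has a nontrivial graded Hecke algebra if and only if either $G$ is real, or $n\le3$ and $|Z(G)|\le2$.*

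The assertion about $a_1$ follows from Lemma 2.2a. The rest is proved in 2A–2D.

### 2A. Real groups

This case follows [RS, Theorem 2.3]. Choose the Hermitian form to be real on $V_{\mathbb R}$. If $g$ is a rotation, it turns the real plane $U_g\cap V_{\mathbb R}$ through an angle which is not a multiple of $\pi$. An orthogonal map of that plane which commutes with $g$ has determinant $1$. So the admissible elements are exactly the rotations.

Let $s_1,\dots,s_n$ be simple reflections, and let $m_{ij}$ be the order of $s_is_j$. By Lemma 2.1b, every rotation is conjugate into a dihedral group $\langle s_i,s_j\rangle$. The rotations are therefore the conjugates of the elements
$$(s_is_j)^k,\qquad 0<k<m_{ij}/2,$$
and such an element has angle $2\pi k/m_{ij}$. Rotations with different angles in $(0,\pi)$ are not conjugate.

Each Coxeter graph in Lemma 2.1b has at most one edge with $m_{ij}>3$, and in rank at least three its label is $4$ or $5$. Two adjacent edges with label $3$ give conjugate rotations, since they give two $3$-cycles in a copy of $S_4$. The edges with label $3$ form a connected graph except in $F_4$. There the two edges give different classes, because in the crystallographic root system one plane contains only long roots and the other only short roots.

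| Group | Angles of the admissible classes | $d(G)$ |
|---|---|---|
| $A_n\ (n\ge2)$, $D_n\ (n\ge4)$, $E_6$, $E_7$, $E_8$ | $2\pi/3$ | $1$ |
| $B_n\ (n\ge3)$ | $2\pi/3,\ \pi/2$ | $2$ |
| $F_4$ | $2\pi/3$ (two classes), $\pi/2$ | $3$ |
| $H_3$, $H_4$ | $2\pi/3,\ 2\pi/5,\ 4\pi/5$ | $3$ |
| $I_2(m)$ | $2\pi k/m,\ 0<k<m/2$ | $\lfloor (m-1)/2\rfloor$ |

**Table 1.** Admissible classes in the real groups.

### 2B. Monomial groups

For $p$ dividing $r$, the group $G=G(r,p,n)$ consists of the monomial matrices whose nonzero entries are $r$th roots of unity with product an $(r/p)$th root of unity. It has order $n!\,r^n/p$ and contains exactly $(r/p)\gcd(p,n)$ scalar matrices. The cases $r\le2$ and $(p,n)=(r,2)$ are real, and we exclude them. Put $\xi=e^{2\pi i/r}$, so that $\xi\ne\pm1$.

Let $g$ be admissible, with nonreal eigenvalues $\zeta,\bar\zeta$. A $k$-cycle of $g$ whose entries have product $c$ contributes the factor $t^k-c$ to the characteristic polynomial. Its $k$ distinct roots lie in $\{1,\zeta,\bar\zeta\}$. So if $k>1$ the factor is $t^2+1$ or $t^3-1$, and it accounts for both $\zeta$ and $\bar\zeta$. Thus $g$ is the identity outside a single block, which is

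- $\operatorname{diag}(\zeta,\bar\zeta)$, or
- a $2$-cycle with product $-1$, or
- a $3$-cycle with product $1$.

Suppose the block has size $k<n$. Then, after reordering coordinates, the matrix
$$\operatorname{diag}(\underbrace{\xi,\dots,\xi}_{k},\xi^{-k},1,\dots,1)\in G$$
acts on $U_g$ as $\xi$, contrary to Lemma 2.2c. So the block is all of $g$. It cannot be diagonal, since it would then commute with $\operatorname{diag}(\xi^p,1)$, and $p\ne r$ when $n=2$. Hence $g$ is an $n$-cycle with $n\in\{2,3\}$. Lemma 2.2c also gives $(r/p)\gcd(p,n)\le2$, which for the groups under consideration is equivalent to
$$\gcd(p,n)=1\quad\text{and}\quad r/p\le2.\tag{2.4}$$

Conversely, assume (2.4) and $n\in\{2,3\}$. Then $G$ contains $(n-1)!\,r^{n-1}$ cycles of length $n$ with the product specified above, and they are rotations. Let $g$ be one of them. If $h$ commutes with $g$, its underlying permutation is a power of that of $g$. So some $hg^{-j}$ is diagonal, and it is scalar because it commutes with an $n$-cycle. Thus $Z_G(g)=\langle g\rangle Z(G)$, and $g$ is admissible by Lemma 2.2d. This centralizer has order $nr/p$ and index $(n-1)!\,r^{n-1}$, so these cycles form a single class.

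| Group ($r\ge3$) | Admissible class | $d(G)$ |
|---|---|---|
| $G(r,r/2,2)$, $r/2$ odd | $\operatorname{diag}(1,-1)\,(1,2)$ | $1$ |
| $G(r,r,3)$, $3\nmid r$ | $(1,2,3)$ | $1$ |
| $G(r,r/2,3)$, $r$ even, $3\nmid r$ | $(1,2,3)$ | $1$ |

**Table 2.** Admissible classes in the nonreal groups $G(r,p,n)$.

### 2C. Exceptional groups of rank at most four

By Lemmas 2.1c and 2.2c, only $G_4$, $G_{12}$ and $G_{24}$ need attention. All rotations lie in $K=G\cap SL(V)$. By Lemma 2.1d, the index of $K$ is $3$, $2$ and $2$, respectively.

First let $G$ be $G_4$ or $G_{12}$. Then $\bar G=G/\{\pm1\}$ acts on the sphere $\mathbb P(V)$ as the tetrahedral or the octahedral group. Put $\bar K=K/\{\pm1\}$. The rotations are the elements $g\neq\pm1$ of $K$. The two eigenlines of such a $g$ are the poles of an axis of the sphere, and $Z_G(g)$ is the preimage of the cyclic subgroup of $\bar G$ fixing these poles. So $g$ is admissible exactly when this cyclic subgroup lies in $\bar K$.

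For $G_4$, the group $\bar K$ consists of the identity and three half-turns. Their axes are twofold, so all three qualify. They lift to six elements of order $4$, with centralizers of order $4$. As $|G_4|=24$, these form one class.

For $G_{12}$, the group $\bar K$ is tetrahedral. Its half-turns lie on fourfold axes of the octahedron and do not qualify. Its eight elements of order $3$ lie on threefold axes and do. They lift to eight elements of order $3$ and eight of order $6$, with centralizers of order $6$. As $|G_{12}|=48$, these form two classes.

For $G_{24}$ we have $\det(-1)=-1$, so $G=\{\pm1\}\times K$ with $K\cong GL_3(\mathbb F_2)$. Rational canonical forms over $\mathbb F_2$ give the following familiar facts.

- The elements of $K$ have order $1$, $2$, $3$, $4$ or $7$.
- An element of order $7$ is conjugate to its square.
- The elements of order $3$ form one class, as do those of order $4$. Each generates its own centralizer in $K$.

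An element of order $7$ is not a rotation, since $\{\zeta,\bar\zeta\}$ would have to be stable under squaring. An element $g$ of order $3$ or $4$ has a nonreal eigenvalue $\zeta$. It is conjugate to its inverse, so $\bar\zeta$ is also an eigenvalue, and the third is $1$ because $\det g=1$. Thus $g$ is a rotation with $Z_G(g)=\langle g,-1\rangle$, and it is admissible by Lemma 2.2d.

| Group | Admissible classes | $d(G)$ |
|---|---|---|
| $G_4$ | order $4$ | $1$ |
| $G_{12}$ | order $3$; order $6$ | $2$ |
| $G_{24}$ | order $3$; order $4$ with determinant $1$ | $2$ |

**Table 3.** Admissible classes in the nonreal exceptional groups.

### 2D. Reduction to rank four

By 2B and 2C, an irreducible group of rank four with an admissible element is real. We now extend this to all higher ranks. Rescaling roots to make their inner products real is a classical way of finding a real form (compare [Po]). The point of the next lemma, which we have not found in the literature, is that a single rotation supplies the rescaling.

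**Lemma 2.5.** *Let $G$ be an irreducible reflection group and let $g\in G$ be a rotation. Suppose that $\operatorname{tr}(s)$ and $\operatorname{tr}(gs)$ are real for every reflection $s\in G$ whose root is not orthogonal to $U_g$. Then $G$ is real.*

*Proof.* Put $U=U_g$ and write $x_U$ for the orthogonal projection of $x$ to $U$. Let $v,w$ be unit eigenvectors of $g$ for $\zeta,\bar\zeta$, and set
$$U_{\mathbb R}=\{zv+\bar zw\mid z\in\mathbb C\}.$$
The Hermitian form is real on this real plane. The element $g$ preserves the plane but no line in it.

Let $s$ be a reflection whose root $\gamma$ has $\gamma_U\ne0$. Since $\operatorname{tr}(s)$ is real, $s$ has order two, so $sx=x-2\langle x,\gamma\rangle\gamma$. Hence $\operatorname{tr}(gs)=\operatorname{tr}(g)-2\langle g\gamma,\gamma\rangle$, and taking imaginary parts gives
$$0=\operatorname{Im}\langle g\gamma,\gamma\rangle=\operatorname{Im}(\zeta)\big(|\langle\gamma,v\rangle|^2-|\langle\gamma,w\rangle|^2\big).$$
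Thus $|\langle\gamma,v\rangle|=|\langle\gamma,w\rangle|$. In other words,
$$\text{the projection of every root to $U$ is a complex multiple of a vector in $U_{\mathbb R}$.}\tag{$*$}$$

Let $\Phi$ be the set of roots $\gamma$ with $0\ne\gamma_U\in U_{\mathbb R}$. It is stable under $g$, and by $(*)$ it contains a multiple of every root not orthogonal to $U$. It is nonempty because the roots span $V$.

We claim that $\langle\delta,\gamma\rangle$ is real for all $\gamma,\delta\in\Phi$. Since $g\delta-\delta\in U_{\mathbb R}$, replacing $\delta$ by $g\delta$ changes $\langle\delta,\gamma\rangle$ by a real number. It also moves the line $\mathbb R\delta_U$. So we may assume that $\gamma_U,\delta_U$ is a real basis of $U_{\mathbb R}$, and hence a complex basis of $U$. Reflecting $\delta$ in $\gamma$ gives a root with projection
$$\delta_U-2\langle\delta,\gamma\rangle\gamma_U .$$
By $(*)$, the ratio of the two coefficients is real. This proves the claim.

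Let $V_{\mathbb R}$ be the real span of $\Phi$. By the claim, it is preserved by the reflections with roots in $\Phi$. Every other reflection has its root in $U^\perp$. Such a reflection does not change projections to $U$, so it permutes $\Phi$. Thus $V_{\mathbb R}$ is $G$-stable, and irreducibility gives $V=V_{\mathbb R}+iV_{\mathbb R}$. The sum is direct because the Hermitian form is real on $V_{\mathbb R}$. ∎

**Proposition 2.6.** *An irreducible reflection group of rank at least four which has an admissible element is real.*

*Proof.* Let $g$ be admissible and put $U=U_g$. Suppose that $U\subseteq W\subsetneq V$ and that $P_W$ is irreducible on $W$. Since $W$ is not $G$-stable, some root $\delta$ lies in neither $W$ nor $W^\perp$. For any such $\delta$, the group $P_{W'}$ is irreducible on $W'=W+\mathbb C\delta$. Indeed, the only proper nonzero $P_W$-stable subspaces of $W'$ are $W$ and $W'\cap W^\perp$, and a reflection with root $\delta$ preserves neither.

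Now let $s$ be a reflection whose root $\gamma$ is not orthogonal to $U$. Start from $W=U$, as Lemma 2.2b allows, and adjoin roots in this way, taking $\gamma$ first if $\gamma\notin U$. After two steps we reach a space $W$ of dimension four such that $P_W$ is irreducible on $W$ and contains $g$ and $s$.

By Lemma 2.1a, $P_W$ is a reflection group. The element $g$ is admissible in it, since its centralizer there is contained in $Z_G(g)$. By the rank four case, $P_W$ is real on $W$. It acts trivially on $W^\perp$, so $\operatorname{tr}(s)$ and $\operatorname{tr}(gs)$ are real. Lemma 2.5 now shows that $G$ is real. ∎

Thus Tables 1–3 are complete. Every real irreducible group of rank at least two occurs in Table 1. The groups in Tables 2 and 3 are exactly the nonreal irreducible groups of rank two or three with center of order at most two. This proves Theorem 2.3. ∎

## 3. Lusztig's algebras

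We finish by recovering [RS, Theorem 3.5]. The forms and the change of variables are those of [RS], and only the verification is shortened.

Let $G$ be real. Fix a real root system, a set of positive roots, and $G$-invariant parameters $k_\alpha\in\mathbb C$. Write $s_\alpha x=x-\alpha^\vee(x)\alpha$. Lusztig's algebra $H_{\rm gr}$ is the space $S(V)\otimes\mathbb CG$, with both factors as subalgebras and with
$$t_sx=(sx)t_s-k_\alpha\alpha^\vee(x)$$
for each simple reflection $s=s_\alpha$. Put
$$T(x)=\tfrac12\sum_{\alpha>0}k_\alpha\alpha^\vee(x)t_{s_\alpha},\qquad \kappa(x,y)=-[T(x),T(y)].$$

**Theorem 3.1.** *The algebra $A$ defined by this $\kappa$ is a graded Hecke algebra. The assignments $x\mapsto\tilde x=x-T(x)$ and $t_g\mapsto t_g$ define an isomorphism $H_{\rm gr}\to A$.*

*Proof.* The form $a_g$ is a linear combination of the $\alpha^\vee\wedge\beta^\vee$ with $\alpha\neq\beta$ and $s_\alpha s_\beta=g$. For each such pair, $\alpha^\vee$ and $\beta^\vee$ span the linear forms vanishing on $V^g$. This gives Lemma 1.2b.

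Let $s=s_\alpha$ be simple, and write $T(x)=T'(x)+\frac12k_\alpha\alpha^\vee(x)t_s$. Since $s$ permutes the other positive roots, $t_sT'(x)t_s=T'(sx)$. Hence $[t_s,T'(x)]=-\alpha^\vee(x)T'(\alpha)t_s$. The two cross terms in $[T(x),T(y)]$ therefore cancel, and $\kappa(x,y)=-[T'(x),T'(y)]$. It follows that $t_s\kappa(x,y)t_s=\kappa(sx,sy)$. This gives Lemma 1.2a, so $A$ is a graded Hecke algebra.

The same decomposition gives $t_s\tilde x=\widetilde{sx}\,t_s-k_\alpha\alpha^\vee(x)$. Moreover,
$$[x,T(y)]=\tfrac12\sum_{\beta>0}k_\beta\,\beta^\vee(x)\beta^\vee(y)\,\beta\,t_{s_\beta}$$
is symmetric in $x$ and $y$, so $[\tilde x,\tilde y]=\kappa(x,y)+[T(x),T(y)]=0$. Thus the assignments define a homomorphism. It sends each basis element $u_1^{k_1}\cdots u_n^{k_n}t_g$ to the corresponding basis element of $A$ plus terms of lower degree, so it is bijective. ∎
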